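\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\perm}{\operatorname{Perm}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Belief propagation for the permanent:\\ simple cycles determine the size of the loop series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
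We consider the permanent $Z$ of a non-negative $N\times N$ matrix and its Belief Propagation (BP), or Bethe, approximation $Z_{BP}$. The ratio $Z/Z_{BP}$ equals the loop series, a sum of exponentially many terms of both signs, and it can also be written as another permanent [Watanabe, Chertkov '09]. Neither expression tells how large it is. Our main result is that $\ln(Z/Z_{BP})$ agrees, up to a factor polylogarithmic in $N$, with the sum of those terms of the series that correspond to simple cycles. It agrees in the same sense with the logarithm of the graph $\zeta$-function built from the beliefs, so one determinant estimates the error of BP from both sides. We assume only that no two beliefs in a row or column add up to more than $1-\delta$, and the factor is polynomial in $1/\delta$. In particular, the result determines by how much the number of perfect matchings of any regular bipartite graph of degree at least three exceeds Schrijver's bound, up to a polylogarithmic factor in the exponent. Under the same assumption, Vontobel's conjecture on graph covers holds up to such a factor.
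\end{abstract}

\section{Introduction}

The permanent $Z$ of a non-negative $N\times N$ matrix is the partition function of weighted perfect matchings. It is $\#P$-hard to compute \cite{Val}, and it has a randomized approximation scheme \cite{JSV}. Deterministic polynomial algorithms have recently improved from factors $c^N$ \cite{AR,An,NP} to factors $e^{o(N)}$ \cite{DJ2,KLM}. In applications \cite{CKKVZ,HJ} one often uses the Belief Propagation (BP) value $Z_{BP}$, which is computable by convex optimization \cite{Von} and is frequently far more accurate than these guarantees.

The worst case of BP is understood. One has $1\le Z/Z_{BP}\le 2^{N/2}$ by \cite{Sch,Gur,AR}, and $Z/Z_{BP}\le 2^{2N/g}$ when the support has girth $g$ \cite{DJ1}. For regular graphs of growing girth BP gives the correct exponential rate \cite{ACFK}, while in vertex-transitive graphs a short cycle forces an exponential error \cite{Cs1}. These results concern classes of matrices. They leave open the question raised by Watanabe and Chertkov \cite{WC}: for a given matrix, how much does BP miss?

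Formally the answer is the Loop Series (LS) of \cite{CC}, which expands $Z/Z_{BP}$ over the generalized loops of the graph. In \cite{WC} the LS was summed to a permanent and related to the Ihara $\zeta$-function. The same function gives the Hessian of the Bethe free energy \cite{WF} and the Gaussian correction to BP on covers of large degree \cite{MT}. On the graph itself, however, there is no small parameter. The terms of the LS have both signs, and it is not evident that any tractable part of the series controls the whole.

{\bf Our results.}
We show that the simplest terms do. We assume that any two beliefs in a row or column sum to at most $1-\delta$.
(i) Theorem \ref{main} in section \ref{sec:main} states that $\ln(Z/Z_{BP})$, the sum of the simple-cycle terms of the LS, and the logarithm of the $\zeta$-function all agree up to a factor $(\delta^{-1}\ln 2N)^{O(1)}$. No expansion, girth, regularity or degree bound is required.
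(ii) Corollary \ref{regular} applies this to regular graphs. For degree $d\ge3$ and girth $g$, it replaces the bound $O(N/g)$ of \cite{DJ1} on $\ln(Z/Z_{BP})$ by $N(d-1)^{1-g/2}(g\ln d)^{O(1)}$. Corollary \ref{covers} proves Vontobel's cover conjecture up to a polylogarithmic factor in the exponent.
(iii) Section \ref{sec:low} proves the lower bound, which strengthens the Schrijver--Gurvits inequality by the contribution of all the simple cycles.
(iv) Section \ref{sec:up} proves the upper bound, which is the main step.
Section \ref{sec:path} lists what remains open, including the case of very small $\delta$.

Several ingredients are borrowed. Reaching the permanent through the monomer-dimer model follows \cite{ACFK,Cs2,Lel}. We use the path identity of Heilmann and Lieb \cite{HL}, and section \ref{sec:low} compares Godsil's tree of self-avoiding paths \cite{God} with the universal cover. Moving a monomer along an alternating path is the idea behind the Markov chains of \cite{JS,JSV}. What appears to be new is the use of such moves to build two random fields whose fluctuations bound the error of BP.

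\section{Background (I): Beliefs, Loop Series and the Graph $\zeta$-Function}

Let $P$ be a non-negative $N\times N$ matrix, $N\ge3$, and $Z=\perm(P)$. A non-integer solution of the BP equations is a doubly stochastic matrix $\beta$, with all entries less than one, such that $\beta_i^j(1-\beta_i^j)=P_i^jU_iU^j$ for some positive $U_i,U^j$. The BP value is $Z_{BP}=\prod_{i,j}(1-\beta_i^j)/(\prod_iU_i\prod_jU^j)$. Rescaling rows and columns gives the formula of \cite{WC},
\begin{equation}\label{WCformula}
\Gamma\equiv\ln\frac{Z}{Z_{BP}}=\ln\perm\big(\beta_i^j(1-\beta_i^j)\big)-\sum_{i,j}\ln(1-\beta_i^j).
\end{equation}
We call $\beta$ \emph{$\delta$-branching} if any two entries in the same row or column sum to at most $1-\delta$. We assume this throughout, with $\delta>0$. In particular $1-\beta_i^j\ge\delta$.

Let $G$ be the bipartite support graph of $\beta$, on $n=2N$ vertices. In an edge $e=uv$, the letter $u$ denotes the row and $v$ the column; $y,z$ denote arbitrary vertices. A simple cycle $C$ of $G$, of length $|C|$, contributes the positive term $r_C$ to the LS \cite{CC,WC}. We set
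\[
r_C=\prod_{e\in C}\frac{\beta_e}{1-\beta_e},\qquad \Lambda=\sum_C r_C,\qquad \Lambda_L=\sum_{|C|\le L}r_C .
\]
All sums over $C$ in this paper run over simple cycles.

Let $0\le x_e\le\beta_e$. To a non-backtracking walk $\gamma$ with edges $e_1,\dots,e_j$ we assign the weight
\begin{equation}\label{nu}
\nu_x(\gamma)=x_{e_1}(1-x_{e_1})\prod_{i=1}^{j-1}\frac{x_{e_{i+1}}}{1-x_{e_i}}
=(1-x_{e_1})(1-x_{e_j})\prod_{i=1}^{j}\frac{x_{e_i}}{1-x_{e_i}} .
\end{equation}
It is invariant under reversal, and it lies between $\delta^2$ and $1$ times the last product. For $x=\beta$ it is the unnormalized law of a stationary Markov chain on directed edges. The transition probabilities are $B(e,f)=\beta_f/(1-\beta_e)\le1-\delta$ when $f$ follows $e$ without backtracking. The edge $\zeta$-function with weights $s\beta_e/(1-\beta_e)$ is
\[
\zeta(s)=\det(I-sB)^{-1},\qquad \ln\zeta(s)=\sum_{i\ge1}\frac{s^i}{i}\tr B^i\qquad(0\le s<1).
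\]
We also need the Laplacian $\Delta$, whose quadratic form is $\cE(g)=\sum_{e=uv}\beta_e(g_u-g_v)^2$.

The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants. We write $\poly(\cdot)$ for a positive quantity bounded by a fixed polynomial in its arguments.

\section{Background (II): The Monomer-Dimer Model}

Given edge weights $w_e\ge0$ and vertex weights $m_y>0$, a matching $X$ of $G$ has weight $\prod_{e\in X}w_e\prod_{y\text{ free}}m_y$. Its edges are called dimers. Let $Z(G)$ be the total weight, $R(S)=Z(G-S)/Z(G)$ and $R_y=R(\{y\})$. For a random $X$, let $\eta_y$ indicate that $y$ is free, and let $p_e=\Pr(e\in X)$. Then $\E\eta_y=m_yR_y$, and for $y\notin S$
\begin{equation}\label{rec}
R(S)=m_yR(S+y)+\sum_{z\notin S}w_{yz}R(S+y+z).
\end{equation}
The identity of Heilmann and Lieb \cite{HL} states that, for $y\ne z$,
\[
R_yR_z-R(\{y,z\})=\sum_\gamma(-1)^{|\gamma|}R(\gamma)^2\prod_{e\in\gamma}w_e,
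\]
where $\gamma$ runs over the simple paths from $y$ to $z$ and $|\gamma|$ counts edges. It has two consequences. First, \emph{the variables $\eta_y$ on one side of $G$ are pairwise negatively correlated}. Second, applied to $G$ without the edge $e=uv$, it gives
\begin{equation}\label{loops}
p_e(1-p_e)-w_eR_uR_v=\sum_{C\ni e}\Pi_C,\qquad \Pi_C\equiv R(C)^2\prod_{f\in C}w_f .
\end{equation}

For $0\le x\le\beta$ we always write
\[
a_e=x_e(1-x_e),\qquad m_y=1-\sum_{e\ni y}x_e,\qquad r_C(x)=\prod_{e\in C}\frac{x_e}{1-x_e}.
\]
We use the flow $\dot x_e=-a_e$, which multiplies each $x_e/(1-x_e)$ by $e^{-t}$ in time $t$. Let $x(t)$ be the trajectory with $x(0)=\beta$. Since $\beta_e-x_e(t)\ge\beta_e(1-\beta_e)(1-e^{-t})$,
\begin{equation}\label{mass}
m_y\ge\mu(t)\equiv\delta(1-e^{-t})\ge\tfrac\delta2\min(t,1)\qquad\text{whenever }x\le x(t).
\end{equation}

\section{Loop Series as a Sum over Simple Cycles}\label{sec:main}

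\subsection{The main result and its consequences}

\begin{theorem}\label{main}
There is an absolute constant $c$ with the following property. If $\beta$ is a $\delta$-branching solution of the BP equations, then each of the three numbers
\[
\ln\frac{Z}{Z_{BP}},\qquad \sum_{C\ \mathrm{simple\ cycle}}\ \prod_{e\in C}\frac{\beta_e}{1-\beta_e},\qquad \ln\zeta\Big(1-\frac1n\Big)
\]
is at most $(\delta^{-1}\ln n)^c$ times any of the others.
\end{theorem}

\begin{proof}
Proposition \ref{cycles}(b) compares the last two numbers and shows that $\Lambda\ge1/\poly(\delta^{-1}\ln n)$. Theorem \ref{lower} bounds $\Gamma$ from below. Theorem \ref{upper} with $\ell=2\ln n$ bounds it from above.
\end{proof}

Thus, once $\beta$ is known, one determinant gives an interval containing $\ln Z$. The width of this interval is within a factor $\poly(\delta^{-1}\ln n)$ of the true error of BP.

\begin{corollary}\label{regular}
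Let $G$ be a simple $d$-regular bipartite graph on $2N$ vertices, $d\ge3$. Write its number of perfect matchings as
$\big((d-1)^{d-1}/d^{d-2}\big)^Ne^{\Gamma}$.
Then $\Gamma$ is within a factor $\poly(\ln N)$ of $\sum_C(d-1)^{-|C|}$. If $G$ has girth $g$, then $\Gamma\le\poly(g\ln d)\,N(d-1)^{1-g/2}$.
\end{corollary}

\begin{proof}
Here $\beta_e=1/d$ and $\delta=1/3$, and $\Gamma$ is the quantity in \eqref{WCformula}. The last $g/2-1$ steps of a closed non-backtracking walk are determined by the earlier ones. Hence $\tr B^i\le 2Nd(d-1)^{-g/2}$. Use $\Lambda_L\le\sum_{i\le L}\tr B^i$ in theorem \ref{upper}, with $\ell=g\ln d$.
\end{proof}

\begin{example}
For $K_{N,N}$ one computes $\Gamma=\frac12\ln N+O(1)$ and $\Lambda=\frac14\ln N+O(1)$. The bipartite Ramanujan graphs of \cite{LPS} with fixed degree have $g\ge\frac43\log_{d-1}N-O(1)$. For them corollary \ref{regular} gives $\Gamma\le N^{1/3}\poly(\ln N)$, whereas \cite{DJ1} gives $O(N/\ln N)$.
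\end{example}

An $M$-cover $\tilde P$ of $P$ replaces each entry by that entry times an $M\times M$ permutation matrix. The beliefs lift to $\tilde P$, and its BP value is $Z_{BP}^M$. Vontobel \cite{Von} conjectured that $\perm(\tilde P)\le\perm(P)^M$, that is, $\Gamma(\tilde P)\le M\,\Gamma(P)$.

\begin{corollary}\label{covers}
If $P$ has $\delta$-branching beliefs, then every $M$-cover satisfies $\Gamma(\tilde P)\le\poly(\delta^{-1}\ln n)\,M\,\Gamma(P)$, uniformly in $M$.
\end{corollary}

\begin{proof}
A closed walk has at most $M$ closed lifts. By lemma \ref{walks}(a), the sum $\Lambda_L$ for the cover is therefore at most $M\sum_{i\le L}\tr B^i\le M\poly(L/\delta)\Lambda$. Apply theorem \ref{upper} to the cover with $\ell=2\ln n$. Then apply proposition \ref{cycles}(b) and theorem \ref{lower} to $P$.
\end{proof}

\subsection{From the $\zeta$-function to simple cycles}

Let $M_j(y,z)$ be the total $\nu_\beta$-weight of the non-backtracking walks of length $j$ from $y$ to $z$, and let $M_0=I$. For $j\ge1$ this matrix is symmetric and non-negative, with row sums $\sum_{e\ni y}\beta_e(1-\beta_e)\in[\delta,1]$.

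\begin{lemma}\label{walks}
Let $j\ge1$.

(a) $\tr B^i\le2\delta^{-2}i^2\Lambda_i$ for all $i$, and $\tr B^i\le\delta^{-6}\tr M_j^2$ for $i\ge2j$.

(b) $\tr M_j^2\le n(1-\delta)^{j-1}+12j^3\Lambda_{2j}$.

(c) $\Delta$ has at most $4\delta^{-2}\tr M_j^2$ eigenvalues in $[0,\delta/(2j^2)]$.
\end{lemma}

\begin{proof}
By stationarity, the walks of a given length with a prescribed segment at a prescribed position have total weight $\nu_\beta(\text{segment})$. A self-intersecting walk has a segment that traces a simple cycle. Hence the self-intersecting walks of length $j$ have total weight at most $2j^2\Lambda_j$. Together with \eqref{nu}, this gives the first part of (a). For the second part, cut a closed walk into three pieces to get $\tr B^i\le\delta^{-6}\tr(M_jM_{i-2j}M_j)$, and use $\|M_{i-2j}\|\le1$.

For (b), note that $\tr M_j^2$ is a sum over pairs of walks with the same endpoints. Equal pairs contribute at most $n(1-\delta)^{j-1}$. Pairs in which one walk intersects itself contribute at most $4j^2\Lambda_j$. Any other pair separates at some position and meets again, so two of its segments form a cycle $C$ with $|C|\le2j$. For a given position and given segments, the total weight is at most $r_C$. There are at most $j$ positions and at most $2|C|^2$ pairs of segments for each $C$.

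For (c), the Cauchy--Schwarz inequality along each walk $\gamma=(y_0,\dots,y_j)$ gives
\[
\delta|g|^2-\langle g,M_jg\rangle\le\tfrac12\sum_\gamma\nu_\beta(\gamma)(g_{y_0}-g_{y_j})^2\le j^2\cE(g).
\]
So $M_j$ has at least as many eigenvalues $\ge\delta/2$ as $\Delta$ has eigenvalues $\le\delta/(2j^2)$.
\end{proof}

\begin{proposition}\label{cycles}
(a) For every $\ell\ge2$ there are $\tau\ge1$ and $L$, both $\poly(\ell/\delta)$, such that
$\tr e^{-2\tau\Delta}\le\poly(\ell/\delta)(\Lambda_L+ne^{-\ell})$.

(b) There is $L_0=\poly(\delta^{-1}\ln n)$ such that
\[
\frac1{\poly(\delta^{-1}\ln n)}\le\Lambda_{L_0}\le\Lambda\le2\ln\zeta(1-1/n)\le\poly(\delta^{-1}\ln n)\,\Lambda_{L_0}.
\]
\end{proposition}

\begin{proof}
Take $j=\lceil\ell/\delta\rceil+1$, $L=2j$ and $\tau=j^2\ell/\delta$. Then (a) follows from lemma \ref{walks}(b,c).

For (b), take $\ell=\ln(8n/\delta^2)$ and $L_0=2j$. Since $0$ is an eigenvalue of $\Delta$, we have $\tr M_j^2\ge\delta^2/4$. Lemma \ref{walks}(b) then gives $\delta^2/4\le\tr M_j^2\le24j^3\Lambda_{L_0}$. The last inequality of (b) follows from lemma \ref{walks}(a) and $\sum_i(1-1/n)^i/i=\ln n$. Finally, each cycle contributes at least $2(1-1/n)^nr_C\ge r_C/2$ to $\ln\zeta(1-1/n)$.
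\end{proof}

\section{Lower Bound for the Loop Series}\label{sec:low}

\begin{theorem}\label{lower}
$\Gamma\ge\Lambda/\poly(\delta^{-1}\ln n)$.
\end{theorem}

\begin{proof}
\emph{Step 1: entropy.} For $t>0$ the point $x=x(t)$ is interior to the matching polytope. Hence the distribution on matchings with edge marginals $x$ and maximal entropy $H(x)$ is a monomer-dimer measure. Rescale its weights so that the vertex weights are $m_y$, and call the edge weights $w_e$. Then $p_e=x_e$ and $R_y=1$. By \eqref{loops}, $\theta_e\equiv w_e/a_e\le1$, and
\[
\cL(t)\equiv\sum_e(a_e-w_e)=\sum_C|C|\,\Pi_C .
\]
Let $H_{BP}(x)=\sum_e[(1-x_e)\ln(1-x_e)-x_e\ln x_e]-\sum_ym_y\ln m_y$. Then $\partial H/\partial x_e=-\ln(w_e/m_um_v)$ and $\partial H_{BP}/\partial x_e=-\ln(a_e/m_um_v)$. Therefore
\[
-\frac{d}{dt}(H-H_{BP})=\sum_ea_e\ln\frac{a_e}{w_e}\ge\cL(t).
\]
The difference $H-H_{BP}$ vanishes as $t\to\infty$. As $t\to0$, the distributions accumulate at distributions on perfect matchings with marginals $\beta$. The Gibbs variational principle and \eqref{WCformula} now give
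\begin{equation}\label{intL}
\Gamma\ge\int_0^\infty\cL(t)\,dt .
\end{equation}

\emph{Step 2: a process along the walk.} Fix $t$ and put $\mu=\mu(t)$. Consider the walk $y_0,y_1,\dots$ with weights $\nu_x$. Having arrived at $y$ by $e$, it stops with probability $m_y/(1-x_e)$, or continues along $f\ne e$ with probability $x_f/(1-x_e)$. In this proof, $\E$ denotes integration against this finite measure, and $\cF_i$ records the first $i$ moves.

For a simple path $\gamma$ put $\psi(\gamma)=R(\gamma)\prod_{e\in\gamma}w_e/x_e$. Let $Y_i=\psi(y_0,\dots,y_i)$, frozen once the walk stops and set to zero from the first self-intersection on. Then $Y_0=1$.

If $y_0,\dots,y_i$ exist and are distinct, then \eqref{rec}, with $S=\{y_0,\dots,y_{i-1}\}$ and $y=y_i$, says that
$\E[Y_{i+1}\mid\cF_i]=\theta_{e_i}Y_{i-1}$.
Stopping at $y_i$ accounts for the fraction $m_yR(S+y)/R(S)$ of this expectation. This fraction is at least $\mu^2/2$, because $R(S+y+z)\le R(S+y)/\mu$ and $\sum_zw_{yz}\le1$. Also, a single step multiplies $\psi$ by at most $1/\mu$. Summing two geometric series, we find that for every simple path $\gamma$, and any edge of arrival at its last vertex,
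\begin{equation}\label{ext}
\sum_{\gamma'}\Pr(\text{the walk continues }\gamma\text{ to }\gamma')\,\psi(\gamma')\le4\mu^{-3}\psi(\gamma).
\end{equation}
Here $\gamma'$ runs over the simple extensions of $\gamma$, including $\gamma$ itself.

Put $\varepsilon_i=Y_{i-1}-\E[Y_{i+1}\mid\cF_i]\ge0$. It equals $(1-\theta_{e_i})Y_{i-1}$ if step $i$ reaches a new vertex, $Y_{i-1}$ if step $i$ is the first self-intersection, and $0$ otherwise. The process is eventually constant, so
\[
Y_{i-1}=\E[Y_\infty+\varepsilon_i+\varepsilon_{i+2}+\cdots\mid\cF_i],\qquad
Y_i=\E[Y_\infty+\varepsilon_{i+1}+\varepsilon_{i+3}+\cdots\mid\cF_i].
\]
Thus $\E|Y_i-Y_{i-1}|\le\E\sum_k\varepsilon_k$. A walk that begins by tracing a cycle of length at most $L$ has $Y_0=1$ and $Y_L=0$. Hence
\begin{equation}\label{low1}
\delta^2\sum_{|C|\le L}r_C(x)\le L\;\E\sum_i\varepsilon_i .
\end{equation}

\emph{Step 3: reversal.} Split $\varepsilon_i$ into $(1-\theta_{e_i})Y_{i-1}$, which is present whenever step $i$ is made, and $\theta_{e_i}Y_{i-1}$, which is present only at the first self-intersection. Read the walk backwards from $e_i$ and apply \eqref{ext}.

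The terms of the first kind total at most $8\mu^{-3}\sum_ea_e(1-\theta_e)=8\mu^{-3}\cL$. In a term of the second kind, the reversed walk traces a cycle $C$ and then extends the simple path $C-e_i$. The $\nu_x$-weight of the traced cycle times $\theta_{e_i}\psi(C-e_i)$ is at most
\[
R(C)\prod_{e\in C}x_e\theta_e\le\sqrt{r_C(x)\,\Pi_C}.
\]
There are $2|C|$ ways to trace $C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{low2}
\E\sum_i\varepsilon_i\le8\mu^{-3}\Big(\cL+\Big[\cL\sum_C|C|\,r_C(x)\Big]^{1/2}\Big).
\end{equation}

Take $L=L_0$ and $t\in[1/(2L),1/L]$. Then $r_C(x)=e^{-t|C|}r_C$ and $\mu\ge\delta/(4L)$. So \eqref{low1} and \eqref{low2} give
$\Lambda_L\lesssim\delta^{-5}L^4(\cL+\sqrt{L\Lambda\cL})$.
By proposition \ref{cycles}(b), $\cL(t)\ge\Lambda/\poly(\delta^{-1}\ln n)$ on this interval. Insert this into \eqref{intL}.
\end{proof}

\section{Upper Bound for the Loop Series}\label{sec:up}

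\begin{theorem}\label{upper}
For every $\ell\ge2$ there is $L=\poly(\ell/\delta)$ such that
$\Gamma\le\poly(\ell/\delta)\,(\Lambda_L+ne^{-\ell})$.
\end{theorem}

The argument has four parts. We first reduce the theorem to a bound on a derivative. We then bound the derivative by the fluctuations of two random fields, which measure the density of free vertices seen along random alternating paths. Negative correlation shows that these fields can be far from $1$ only if they are rough. Finally, lengthening the paths makes them smooth.

\subsection{Reduction to a derivative}

From now on the model has edge weights $a_e$ and vertex weights $m_y$. Put
\[
f(x)=\ln Z(G)-\sum_e\ln(1-x_e),
\]
so that $f(x(t))\to\Gamma$ as $t\to0$ by \eqref{WCformula}. For $e=uv$ put
\[
P^1_e=p_e(1-x_e),\qquad P^0_e=x_e(1-p_e),\qquad \alpha_e=a_eR_v,\qquad \alpha'_e=a_eR_u .
\]
Direct differentiation gives
\[
d_e\equiv a_e\frac{\partial f}{\partial x_e}=P^1_e+P^0_e-\alpha_e-\alpha_e' .
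\]

\begin{proposition}\label{key}
Let $\ell\ge2$, $\tau\ge1$ and $\Theta=\tr e^{-2\tau\Delta}$. Suppose that $0\le x\le\beta$, that $m_y\ge\mu\ge\delta e^{-\ell}/2$ for all $y$, and that $d_e\ge0$ for all $e$. Then, for some $L=\poly(\tau\ell/\delta)$,
\[
\sum_ed_e\le\poly(\tau\ell/\delta)\,(\Lambda_L+\Theta/\mu)+O(ne^{-\ell}).
\]
\end{proposition}

\begin{proof}[Proof of theorem \ref{upper}]
For $t>0$ let $F(t)=\max\{f(x):0\le x\le x(t)\}$. This function is continuous, and $\Gamma\le\liminf_{t\to0}F(t)$. At a maximizer, lowering a coordinate cannot increase $f$, so $d_e\ge0$ for all $e$. Running the flow from the maximizer for time $h$ shows that
\[
F(t+h)\ge F(t)-h\sum_ed_e-o(h).
\]
Hence the decrease of $F$ on an interval is at most the integral of any continuous bound on $\sum_ed_e$ at the maximizers.

On $(0,e^{-\ell}]$ use $\sum_ed_e\le\sum_e(p_e+x_e)\le n$. On $[e^{-\ell},\ell]$ use proposition \ref{key} with $\mu=\mu(t)$ and with $\tau$ from proposition \ref{cycles}(a). By \eqref{mass}, $\int dt/\mu(t)\lesssim\ell/\delta$ on this interval. Finally, $Z(G)\le\prod_e(1+a_e/m_um_v)$, and so $F(\ell)\lesssim\delta^{-3}ne^{-\ell}$.
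\end{proof}

The rest of the section proves proposition \ref{key}. Edges with $x_e=0$ never occur in $X$ and contribute nothing to $\sum_ed_e$. The hypothesis $d_e\ge0$ implies
\begin{equation}\label{alpha}
\sum_{e\ni y}(\alpha_e+\alpha'_e)\le2\qquad\text{for every }y.
\end{equation}

\subsection{Random alternating paths}

Given $X$, put $\pi_e=(1-x_e)\1[e\in X]$. A \emph{move} from the dimer $e=uv$ is the following. The row $u$ quits with probability $m_u/\pi_e$, or picks a column $v'\ne v$ with probability $x_{uv'}/\pi_e$. If it quits or $v'$ is free, the process ends. Otherwise it jumps to the dimer of $v'$.

Let $K$ be the matrix of jump probabilities between dimers. Exchanging the roles of rows and columns gives the matrix $K^*$, which is the adjoint of $K$ in $\ell^2(\pi)$. Both are substochastic, so
\begin{equation}\label{stat}
\pi K\le\pi,\qquad \pi K^*\le\pi .
\end{equation}
We extend a function $g$ on dimers to the vertices, constant on each dimer and zero on free vertices. Expanding $\pi_e$ at both ends of $e$ gives
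\[
D(g)\equiv\langle g,(I-K)g\rangle_\pi=\tfrac12\sum_{e=uv}x_e(g_u-g_v)^2+\tfrac12\sum_ym_yg_y^2 .
\]
Since $m_y=\sum_{e\ni y}(\beta_e-x_e)$, it follows that
\begin{equation}\label{dir}
D(g)\ge\tfrac14\cE(g),\qquad D(g)\ge\tfrac12\sum_ym_yg_y^2 .
\end{equation}

Fix an integer $k$, to be chosen later, and let $0\le j\le k$. A \emph{row probe} starts at a dimer $e$. It tosses $j$ fair coins and makes a move at each head. If it has not ended, it then makes one final move. Its payoff is
\begin{itemize}
\item $0$, if it ever jumps to a dimer visited before, or if the final move is a jump;
\item $(1-x_{u'v'})/m_{v'}$, if in the final move a row $u'$ picks a free column $v'$;
\item $1$ in all other cases.
\end{itemize}
The payoff is at most $1/\mu$. Let $W_j(e)$ be the expected payoff given $X$, and let $A_j=W_j-1$. \emph{Column probes} define $W'_j$ and $A'_j$ symmetrically. We omit $j$ when it is fixed.

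A row probe with non-zero payoff traces a simple alternating path $\gamma=(v_0,u_0,v_1,u_1,\dots)$ with $v_0u_0=e$. The path ends at a quitting row $u_i$ or at a free column $v_{i+1}$. Write $W(e)=\sum_\gamma\omega(\gamma)$, where $\omega(\gamma)$ is the contribution of $\gamma$. This weight depends on $\gamma$ only, and not on the rest of $X$.

For an edge $e=uv$ outside a matching we define the \emph{reverse probe at $u$}. If $u$ is free it does nothing. Otherwise it is a column probe from the dimer of $u$, whose final move is replaced by quitting. Let $\omega^*(\gamma)$ be the probability that its trace, preceded by $e$, is the simple path $\gamma$.

Flipping $\gamma$ turns $X$ into $X'=X\oplus\gamma$, in which $v=v_0$ is free, and
\begin{equation}\label{flip1}
\Pr(X)\,\pi_e\,\omega(\gamma)=\Pr(X')\,\frac{a_e}{m_v}\,\omega^*(\gamma).
\end{equation}
Indeed, let $J$ be the number of heads. Both sides equal
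\[
\Pr(X)\,c(\gamma)\prod_{f\in\gamma\setminus X}x_f\Big/\prod_{l=1}^i(1-x_{v_lu_l}),
\]
where $c(\gamma)=m_{u_i}\Pr(J\ge i)$ if $\gamma$ ends at a row, and
\[
c(\gamma)=\Pr(J>i)+\Pr(J=i)\,(1-x_{u_iv_{i+1}})/m_{v_{i+1}}
\]
if it ends at a column.

Now let a row trace $\gamma$ and a column trace $\gamma'$ from $e$ have only $e$ in common. The same computation on both sides of $e$ gives
\begin{equation}\label{flip2}
\Pr(X)\,\pi_e\,\omega(\gamma)\omega(\gamma')=\Pr\big(X\oplus(\gamma\cup\gamma')\big)\,x_e\,\omega^*(\gamma)\omega^*(\gamma').
\end{equation}
On the right we obtain, exactly once, each matching without $e$ together with each outcome of the two reverse probes in which no dimer is visited twice.

Let $\phi_e$ be the expectation of $x_e\1[e\notin X]$ times the probability that some dimer is visited twice, when $k$ moves are made with $K^*$ from the dimer of $u$ and $k$ moves with $K$ from the dimer of $v$. Nothing is done at a free endpoint. Put
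\[
\Phi=\sum_e\phi_e,\qquad q_e=\E\big[\pi_e(A(e)^2+A'(e)^2)\big],\qquad Q_j=\sum_eq_e,\qquad
\cK=\sum_{|C|\le4k+4}R(C)\prod_{e\in C}x_e .
\]
Put also $\sigma_e=\alpha_e-\E[\pi_eW(e)]$, and define $\sigma'_e$ likewise.

\begin{lemma}\label{edge}
For every $j\le k$ we have $\sigma_e,\sigma'_e\ge0$ and
\[
d_e+\sigma_e+\sigma'_e\le\tfrac12q_e+\phi_e,\qquad \Phi\lesssim k^2\cK,\qquad \cK^2\le4\Lambda_{4k+4}\,(Q_j+\Phi).
\]
\end{lemma}

\begin{proof}
Summing \eqref{flip1} gives $\sigma_e\ge0$. Summing \eqref{flip2} gives $P^0_e\le\E[\pi_eWW']+\phi_e$. Since $P^1_e=\E\pi_e$, we get $d_e+\sigma_e+\sigma'_e\le\E[\pi_eAA']+\phi_e$, which proves the first inequality.

For the second, join the two walks in the definition of $\phi_e$ through $e$. They form a sequence of at most $2k+2$ dimers, which can be read in the direction of $K$. By adjointness and \eqref{stat}, the sequences with a prescribed segment at a prescribed position have total weight, summed over $e$, at most the product of $K$ along the segment. If a dimer repeats, some segment is an alternating simple cycle $C$. For each of the two ways in which $C$ can alternate,
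\begin{equation}\label{KC}
\E\Big[\1[C\text{ alternates in this way}]\prod_{C}K\Big]=R(C)\prod_{e\in C}x_e=\sqrt{r_C(x)\Pi_C}.
\end{equation}
There are $O(k)$ positions and $O(k)$ starting dimers on $C$. Thus $\Phi\lesssim k^2\cK$.

For the third, by \eqref{KC} and the Cauchy--Schwarz inequality it suffices to show that $\cL_e\equiv\sum_{C\ni e}\Pi_C\le4(q_e+\phi_e)$. By \eqref{loops},
\[
a_e\cL_e=P^0_eP^1_e-\alpha_e\alpha'_e\ge0 .
\]
If $p_e\le4x_e$, the two inequalities at the start of the proof give
\[
\cL_e\le\frac{P^1_e}{a_e}\Big(\phi_e+P^1_e\Cov(W,W'\mid e\in X)\Big)\le4(\phi_e+q_e).
\]
If $p_e>4x_e$, then $\E[W\mid e\in X]\,\E[W'\mid e\in X]\le P^0_e/P^1_e<1/4$. One of the two means is then below $1/2$. Hence $4q_e\ge P^1_e\ge p_e(1-p_e)\ge\cL_e$.
\end{proof}

\subsection{Smooth fields are close to one}

We need an elementary stability statement for random variables.

\begin{lemma}\label{elem}
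Let $\theta=c_0\delta^2$, where $c_0$ is a small absolute constant. Let $g,g'\ge0$ and $b\in[\delta,1]$ be random variables. Let $r\ge\E g$, $r'\ge\E g'$, $|\xi|\le1$ and $\epsilon\ge0$ be numbers such that
\begin{align}
&r+r'\le2\E b+\xi,\label{H1}\\
&\E g^2\le r\,\E g+\theta\Var g+\epsilon,\quad\text{and likewise for }g',r',\label{H2}\\
&\E gg'\ge\E b^2+\xi\,\E b-\theta\Var b-\epsilon.\label{H3}
\end{align}
Then $\E(g-b)^2+\E(g'-b)^2\lesssim\delta^{-2}(\epsilon+\xi^2)$.
\end{lemma}

\begin{proof}
Put $M=\E g$, $M'=\E g'$ and $S=(r-M+r'-M')/2$. Since $r+r'\le3$, \eqref{H2} gives $\Var g\lesssim S+\epsilon$. Inserting this back, we get $\Var g\le M(r-M)+O(\theta S+\epsilon)$. The same holds for $g'$. If $|\xi|>\delta$, the claim already follows.

Otherwise $\rho\equiv\E b+\xi/2\ge\delta/2$, and \eqref{H1} gives
\begin{equation}\label{chain}
S+\sqrt{MM'}\le S+\tfrac12(M+M')\le\rho .
\end{equation}
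By the Cauchy--Schwarz inequality,
\[
\E gg'\le MM'+\sqrt{MM'}\,S+O(\sqrt\theta S+\epsilon/\sqrt\theta)\le\rho\sqrt{MM'}+O(\sqrt\theta S+\epsilon/\sqrt\theta).
\]
Comparing with \eqref{H3}, we obtain
\[
\rho\,(\rho-\sqrt{MM'})+\tfrac12\Var b\le\tfrac14\xi^2+O(\sqrt\theta S+\epsilon/\sqrt\theta).
\]
Since $S\le\rho-\sqrt{MM'}$, the term in $S$ is absorbed when $c_0$ is small. So $\Var b$ and $\rho-\sqrt{MM'}$ are $O(\delta^{-2}(\epsilon+\xi^2))$. By \eqref{chain}, the same bound holds for $S$, for $(\sqrt M-\sqrt{M'})^2$ and for $\rho-(M+M')/2\ge0$. Hence it holds for $\Var g$, $\Var g'$, $(M-\E b)^2$ and $(M'-\E b)^2$.
\end{proof}

Write $\cD_j=\E[D(A_j)+D(A'_j)]$ and $E_0=k^2(\Theta/\mu+\cK)$.

\begin{lemma}\label{smooth}
There is an absolute constant $c_1$ such that, with $\chi=c_1\tau\delta^{-5}$,
\[
Q_j\le\chi\,\cD_j+O(\delta^{-6}E_0)\qquad\text{for all }0\le j\le k .
\]
\end{lemma}

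\begin{proof}
The matrix $T=e^{-\tau\Delta}$ is symmetric and doubly stochastic. Put $T(y,e)=T(y,u)+T(y,v)$ for $e=uv$, and $\Theta_z=T^2(z,z)$. Then $\sum_z\Theta_z=\Theta$ and $\sum_yT(y,e)^2\le2(\Theta_u+\Theta_v)$.

At a vertex $y$ covered by $e$, set $\bar\pi(y)=\pi_e$ and $W(y)=W(e)$. At a free vertex, set $\bar\pi=W=1$. Treat $W'$ in the same way. Let
\[
h(y)=\sum_{e=uv\ni y}a_e\eta_v/m_v,
\]
and define $h'$ with $\eta_u/m_u$ instead. For each $y$ we apply lemma \ref{elem} to the values at $y$ of
\[
b=T\bar\pi,\quad g=T(\bar\pi W),\quad g'=T(\bar\pi W'),\quad r=\E\,T(h+\eta),\quad r'=\E\,T(h'+\eta),\quad\xi=T(\E\eta-m).
\]
We have $r\ge\E g$ and $r'\ge\E g'$ because $\sigma_e,\sigma'_e\ge0$. We will use the identities
\begin{equation}\label{ward}
\sum_{e\ni y}\pi_e=\bar\pi(y)-\eta_y,\qquad\sum_{e\ni y}x_e\1[e\notin X]=\bar\pi(y)-m_y .
\end{equation}

\emph{Condition \eqref{H1}.} This follows from \eqref{ward} and $\alpha_e+\alpha'_e\le P^1_e+P^0_e$.

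\emph{Condition \eqref{H2}.} The function $g$ is a weighted sum over two kinds of objects. A row trace $\gamma$ from a dimer $e$ has weight $\pi_e\omega(\gamma)$ and vector $T(\cdot,e)$. A free vertex $z$ has weight $1$ and vector $T(\cdot,z)$. Expand $g(y)^2$ over ordered pairs of objects.

Suppose that the first object is a trace and that the second is vertex-disjoint from it. Flipping the first leaves the second object and its weight unchanged. By \eqref{flip1}, such pairs contribute at most $\E[(Th)g]$ in expectation. Pairs whose first object is a free vertex contribute $\E[(T\eta)g]$. Let $I(y)$ be the contribution of all intersecting pairs. Then
\[
\E g^2\le\E[T(h+\eta)\,g]+\E I\le r\,\E g+\theta\Var g+\theta^{-1}\Var T(h+\eta)+\E I .
\]

Each object has $O(k)$ vertices. By \eqref{stat}, the objects through any one vertex have total weight $O(k/\mu)$. Bound the inner product of two vectors by the mean of their squared norms. With \eqref{alpha}, this gives
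\[
\sum_y\E I(y)\lesssim\frac{k^2}{\mu}\Big(\sum_{e=uv}\alpha_e(\Theta_u+\Theta_v)+\Theta\Big)\lesssim\frac{k^2\Theta}{\mu}.
\]
Negative correlation on each side of $G$ gives $\Var T\eta(y)\le2\sum_zT(y,z)^2$ and
\[
\Var Th(y)\le\sum_v\frac{R_v}{m_v}\Big(\sum_{e\ni v}a_eT(y,e)\Big)^2\le\frac1\mu\sum_e\alpha_eT(y,e)^2 .
\]
Summed over $y$, both variances are $O(\Theta/\mu)$. The argument for $g'$ is symmetric.

\emph{Condition \eqref{H3}.} At each $y$,
\[
b\,T(\bar\pi WW')-gg'=\tfrac12\sum_{z,z'}T(y,z)T(y,z')\,\bar\pi(z)\bar\pi(z')\,(A_z-A_{z'})(A'_z-A'_{z'}).
\]
Since $I-T^2\preceq2\tau\Delta$, the absolute values of these expressions sum over $y$ to at most $\tau(\cE(A)+\cE(A'))$. The expectation of this bound is at most $4\tau\cD_j$ by \eqref{dir}.

Next apply \eqref{flip2} to $\E[\pi_eWW'\,b(y)]$. Flipping $\gamma\cup\gamma'$ changes $b(y)$ by at most $\sum_{z\in\gamma\cup\gamma'}T(y,z)$. Hence
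\[
\E[\pi_eWW'b(y)]\ge\E\big[x_e\1[e\notin X]\,b(y)\big]-\phi_e-\E\Big[x_e\1[e\notin X]\sum_{z\in\gamma\cup\gamma'}T(y,z)\Big],
\]
where the last expectation is also over the two reverse probes. Multiply by $T(y,e)$ and sum over $e$.

When summed over $y$, the terms $\phi_e$ give $2\Phi$. For the last terms, use $\sum_yT(y,e)T(y,z)\le\Theta_u+\Theta_v+\Theta_z$. The traces have $O(k)$ vertices. By \eqref{stat}, a given vertex occupies a given position in them with total weight $O(1)$. So the last terms sum to $O(k\Theta)$.

By \eqref{ward}, up to these errors $\E[b\,T(\bar\pi WW')]$ is at least
\[
\E\big[b\,(b-Tm+T\eta)\big]\ge\E b^2+\xi\,\E b-\theta\Var b-\theta^{-1}\Var T\eta .
\]
Altogether, \eqref{H2} and \eqref{H3} hold with numbers $\epsilon(y)$ satisfying
\begin{equation}\label{sumeps}
\sum_y\epsilon(y)\lesssim\delta^{-2}E_0+\tau\cD_j .
\end{equation}

\emph{The size of $\xi$.} Let $y$ be a column. Divide $\alpha_e=\E[\pi_eW]+\sigma_e$ by $1-x_e$ and sum over $e\ni y$. The result is $(1-m_y)R_y=1-m_yR_y+\E A_y+s_y$, where $s_y=\sum_{e\ni y}\sigma_e/(1-x_e)$. Therefore
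\[
\E\eta_y-m_y=m_y(\E A_y+s_y).
\]
The left side has modulus at most $1$, so its square is at most $m_y\E A_y^2+2m_ys_y$. By lemma \ref{edge},
\[
s_y\le\delta^{-1}\Big(\E[A_y^2+A_y'^2]+\sum_{e\ni y}\phi_e\Big).
\]
Rows are symmetric. With \eqref{dir}, we get
\begin{equation}\label{sumxi}
\sum_y\xi(y)^2\le\sum_y(\E\eta_y-m_y)^2\lesssim\delta^{-1}(\cD_j+\Phi).
\end{equation}

\emph{Conclusion.} We have $b(y)A_y-(g-b)(y)=\sum_zT(y,z)\bar\pi(z)(A_y-A_z)$. Hence
\[
\delta^2\sum_yA_y^2\le2\sum_y(g-b)(y)^2+4\tau\cE(A),
\]
and likewise for $A'$. Now combine lemma \ref{elem} with \eqref{sumeps}, \eqref{sumxi} and $\Phi\lesssim E_0$.
\end{proof}

\subsection{Long paths make the fields smooth}

\begin{proof}[Proof of proposition \ref{key}]
Let $\tilde K=(I+K)/2$. Since $K$ is a contraction of $\ell^2(\pi)$,
\begin{equation}\label{contr}
\|\tilde Kg\|_\pi^2\le\|g\|_\pi^2-\tfrac12D(g).
\end{equation}
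Also $D(g)\ge\cE(g)/4$ and $\|g\|_\pi^2\le\frac12\sum_yg_y^2$. By the min-max principle, the $i$-th largest singular value of $\tilde K$ is at most $(1-\lambda_i/4)^{1/2}$, where $\lambda_i$ is the $i$-th smallest eigenvalue of $\Delta$. Weyl's inequality between eigenvalues and singular values then gives, \emph{for every matching $X$},
\begin{equation}\label{trace}
\tr\tilde K^i\le\Theta\qquad\text{for }i\ge i_0\equiv\lceil16\tau\rceil .
\end{equation}
Enlarging $c_1$, we may assume that $\chi\ge i_0$.

Conditioning on the first coin gives $A_{j+1}=\tilde KA_j-V_j$. Here $V_j(e)\ge0$ removes the paths that come back to $e$, and
\[
V_j(e)\le\sum_{i=2}^{j+1}\rho_i(e)\,W_{j+1-i}(e).
\]
In this sum, $\rho_i(e)$ is the probability that the probe leaves $e$ at the first toss and first returns to it at toss $i$, having traced a simple cycle. We have $\sum_e\rho_i(e)\le\tr\tilde K^i$. By \eqref{KC}, we also have $\E\sum_e\sum_{i\le k}\rho_i(e)\lesssim k\cK$.

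Since $A_{j+1}\ge-1$, we have $A_{j+1}^2\le(\tilde KA_j)^2+\min(1,2V_j)$. Separate the long returns from the short ones. For the short ones, distinguish whether or not some $W_{j+1-i}(e)$ exceeds $8\chi$. This gives
\[
\min(1,2V_j)\le\frac2\mu\sum_{i_0<i\le j+1}\rho_i+16\chi\sum_{i\le\min(i_0,j+1)}\rho_i+\frac1{16\chi^2}\sum_{2\le i\le\min(i_0,j+1)}A_{j+1-i}^2 .
\]
The same holds for $A'$, with $K^*$ in place of $K$. Sum against $\pi$, take expectations, and use \eqref{contr}, \eqref{trace} and lemma \ref{smooth}. For $j<k$ we obtain
\[
Q_{j+1}\le\Big(1-\frac1{2\chi}\Big)Q_j+\frac1{16\chi}\max_{j-i_0<i\le j}Q_i+O(\delta^{-1}\chi E_0).
\]
Since $(1-1/(4\chi))^{-i_0}\le2$, induction on $j$ yields
\[
Q_j\le\Big(1-\frac1{4\chi}\Big)^jQ_0+O(\delta^{-1}\chi^2E_0).
\]

We have $Q_0\le n/\mu^2\le4n\delta^{-2}e^{2\ell}$. Choose $k=\lceil4\chi(3\ell+2\ln(2/\delta))\rceil$, which is $\poly(\tau\ell/\delta)$. Then
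\[
Q_k+\Phi\le ne^{-\ell}+\poly(\tau\ell/\delta)\,(\Theta/\mu+\cK).
\]
By lemma \ref{edge}, $\cK\le2\sqrt{\Lambda_{4k+4}(Q_k+\Phi)}$. Hence
\[
Q_k+\Phi\le2ne^{-\ell}+\poly(\tau\ell/\delta)\,(\Theta/\mu+\Lambda_{4k+4}).
\]
The same lemma gives $\sum_ed_e\le Q_k+\Phi$, which completes the proof.
\end{proof}

\section{Path Forward}\label{sec:path}

Three questions remain open.
(1) Our factor is polynomial in $1/\delta$. The theorem therefore loses its force close to the freezing temperature of \cite{WC}, where beliefs approach one, and it does not cover supports with vertices of degree two. We expect a version for all matrices.
(2) We have not optimized the exponent $c$, and we know of no example in which $\Gamma$ and $\Lambda$ differ by more than a constant factor.
(3) Theorem \ref{main} determines the order of the error of BP but does not remove it. It does not give a deterministic approximation scheme for the permanent, or Vontobel's conjecture with the sharp factor one.

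\end{document}
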